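\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{A Short Proof of the Constructive\\ Projective Extension Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Mandelkern proved constructively that every incidence plane
extends to a projective plane in which any two lines, distinct or not,
have a common point. A short proof is given here, directly from the
axioms. The new points and lines are defined as the stable sets that
cannot fail to have the classical form. One lemma then turns the
classical argument into a construction. The plane obtained is isomorphic
to Mandelkern's.
\end{abstract}

\noindent{\small MSC: primary 51A45; secondary 03F65}

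\noindent{\small Keywords: Projective extension; Constructive
mathematics; Stable statement}

\section*{Introduction}

The classical projective extension of an incidence plane has two kinds of
points and two kinds of lines, and its axioms are checked one kind at a
time. Constructively, one cannot decide whether two given lines intersect
or are parallel. Their common point must therefore be produced without
knowing its kind.

\emph{Background.} The intuitionistic extensions of Heyting [H59] and van
Dalen [D63] did not settle whether two arbitrary lines meet. Mandelkern
showed in [M13] that this is constructively invalid for Heyting's
extension, and in [M14] he built an extension where it holds. His proof,
the only one we know of, develops a theory of generalized pencils and a
theory of virtual lines. Each has its own equivalence relation, and each
equivalence class is shown to have a largest member.

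\emph{The extension theorem.} The main result of [M14] is that an
incidence plane $\mathscr{G}$ has an extension $\mathscr{G}^{*}$ with the
following properties. Elements that are not distinct are equal, and a
point that is not outside a line is on it (Theorem \ref{tight} below). No
line can have fewer than three points (Theorem \ref{three}). Distinct
points lie on exactly one line (Theorem \ref{join}). Arbitrary lines have
a common point, and distinct lines have only one (Theorem \ref{meet}).
The embedding of $\mathscr{G}$ preserves and reflects equality,
inequality, incidence, and the outside relation (Theorem \ref{embed}).

\emph{Method.} Lemma 2.8 of [M14] observes that a complete pencil cannot
fail to be of one of the two classical kinds. We make this property the
definition, for lines as well as for points. Equality and incidence are
then stable under double negation, so statements about them need be
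checked only in the classical cases. Existence comes from Lemma
\ref{select}, which produces both the joining line and the common point
as an intersection of sets. No equivalence classes, completeness
conditions, or virtual lines occur in the proof, and no result of [M14]
is used. The proof ends with Section \ref{sec-ext}. Section
\ref{sec-comp} is a supplement, showing that the plane is the same as
that of [M14].

\emph{Sources.} The use of classical case distinctions to prove stable
statements is standard; see, for example, [O10, Section 5.2]. Definition
\ref{def-e} and Lemma \ref{select} are an elementary form of the
double-negation sheafification of Lawvere and Tierney; see [MM92, Section
V.3] and [S24, Section 3]. No sheaf theory will be needed. The inequality
and outside relations are those of [M14], as is the choice of a common
point for coincident lines.

\emph{Logical setting.} The reasoning is constructive in the sense of
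Bishop [B67]. Neither Markov's principle nor any omniscience principle is
used. As in [M14], families of subsets of a given set may be formed.

\section{Preliminaries}

Let $\mathscr{G}=(\mathscr{P},\mathscr{L})$ be an incidence plane in the
sense of [M07, Section 2]. We recall what this means.

\emph{Terminology.} The set $\mathscr{P}$ of points has an apartness
relation $\neq$ which is \emph{tight:} $\neg(Q\neq R)$ implies $Q=R$.
Lines are sets of points. A point $Q$ lies \emph{outside} $l$, written
$Q\notin l$, if $Q\neq R$ for all $R\in l$. Two lines are
\emph{distinct}, $l\neq m$, if a point of one lies outside the other.
They \emph{intersect} (at $Q$) if they are distinct and share a point
($Q$). They are \emph{parallel}, $l\parallel m$, if they do not
intersect. The signs $\neq$ and $\notin$ will always denote specially
defined relations; negation is written $\neg$.

\emph{Axioms.} The following are assumed.

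\smallskip
\noindent\textbf{G1.} Distinct points $Q,R$ lie on exactly one line
$\overline{QR}$.

\noindent\textbf{G2.} Through any point there is exactly one parallel to
any given line.

\noindent\textbf{G3.} There are distinct points $A,B,C$ with
$C\notin\overline{AB}$.

\noindent\textbf{L1.} If $l$ and $m$ intersect at $Q$, and $R\neq Q$,
then $R\notin l$ or $R\notin m$.

\noindent\textbf{L2.} If $l$ and $m$ intersect, then any line intersects
$l$ or intersects $m$.

\smallskip
\noindent By L2, a line that intersects $m$ intersects every parallel to
$m$, and parallelism is an equivalence relation. We put
$l_{0}=\overline{AB}$.

The next lemma belongs to the elementary affine theory of [M07], which is
presupposed in [M14]. A proof is included for completeness.

\begin{lem}\label{affine} Let $Q,R$ be points, and $l,m$ lines.

(a) Some line through $Q$ intersects $l$.

(b) If $Q\neq R$, then $R$ lies outside some line through $Q$.

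(c) If $\neg(Q\notin l)$, then $Q\in l$. If $\neg(l\neq m)$, then $l=m$.

(d) If $l$ and $m$ are distinct and parallel, then each point of $l$ is
distinct from each point of $m$.

(e) There are three mutually intersecting lines, and $l$ contains two
distinct points.
\end{lem}

\begin{proof}
(a) The lines $\overline{AB}$ and $\overline{AC}$ intersect, so one of
them intersects $l$. Take its parallel through $Q$.

(b) Take a line through $Q$ that intersects $\overline{QR}$, and apply
L1.

(c) Let a line through $Q$ intersect $l$ at $S$. By L1, $Q\neq S$ would
give $Q\notin l$. Hence $Q=S\in l$. The second assertion follows from the
first.

(d) By symmetry, let $S\in l$ with $S\notin m$. For any $T\in m$, the
line $\overline{ST}$ intersects $m$, and so intersects $l$, at $S$. By
L1, $T\notin l$.

(e) We have $C\notin\overline{AB}$, and L1 gives $B\notin\overline{AC}$.
So the three sides of $ABC$ intersect one another. The line $l$
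intersects $\overline{AB}$ or $\overline{AC}$, say the former. It then
also intersects the parallel to $\overline{AB}$ through $C$, and the two
points of intersection are distinct by (d).
\end{proof}

\emph{Stable statements.} We say that a statement $H$ \emph{cannot fail}
if $\neg\neg H$ holds. A statement $S$ is \emph{stable} if $\neg\neg S$
implies $S$, and a subset is \emph{stable} if membership in it is stable.
Negations are stable. So are conjunctions and universal quantifications
of stable statements, and implications with a stable conclusion. In
particular, $l\parallel m$ is stable, and so is $Q\in l$, by Lemma
\ref{affine}(c).

If $H$ implies $S$, then $\neg\neg H$ implies $\neg\neg S$. This gives a
constructively valid rule:
\begin{quote}
\textbf{(R)} \emph{In proving a stable statement, one may assume any
statement that cannot fail.}
\end{quote}
Since ``$H$ or $\neg H$'' cannot fail, finitely many case distinctions
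are allowed in such a proof.

\section{Extension points and extension lines}

The elements of the classical extension will be called regular. The
general elements are defined from them by one procedure, applied twice.

\begin{defn}\label{def-e} ~

\noindent$\bullet$ The \emph{regular e-points} are the sets of lines
\[
Q^{*}=\{m:Q\in m\},\qquad l^{*}=\{m:m\parallel l\}
\qquad(Q\in\mathscr{P},\ l\in\mathscr{L}).
\]

\noindent$\bullet$ An \emph{e-point} is a stable subset of $\mathscr{L}$
that cannot fail to be a regular e-point. The family of e-points is
denoted $\mathscr{P}^{*}$.

\noindent$\bullet$ The \emph{regular e-lines} are the sets of e-points
\[
\lambda_{l}=\{\alpha:l\in\alpha\}\quad(l\in\mathscr{L}),\qquad
\iota=\{\alpha:m\parallel n\text{ for all }m,n\in\alpha\}.
\]

\noindent$\bullet$ An \emph{e-line} is a stable subset of
$\mathscr{P}^{*}$ that cannot fail to be a regular e-line. The family of
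e-lines is denoted $\mathscr{L}^{*}$.

\noindent$\bullet$ In $\mathscr{G}^{*}=(\mathscr{P}^{*},\mathscr{L}^{*})$,
equality is equality of sets, and incidence is membership.
\end{defn}

The regular sets are stable, so they are indeed e-points and e-lines.
Incidence is stable by definition, and equality between stable sets is
stable. Rule (R) now has this consequence:
\begin{quote}
\emph{In proving a stable statement about finitely many given e-points
and e-lines, one may assume that they are regular.}
\end{quote}
Incidence between regular elements is as usual:
\begin{equation}\label{table}
\begin{aligned}
&Q^{*}\in\lambda_{l}\iff Q\in l, &\qquad& \neg(Q^{*}\in\iota),\\
&m^{*}\in\lambda_{l}\iff m^{*}=l^{*}, && m^{*}\in\iota.
\end{aligned}
\end{equation}
Here $\neg(Q^{*}\in\iota)$ holds because Lemma \ref{affine}(a), used
twice, gives intersecting lines through $Q$. By \eqref{table}, the e-line
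$\lambda_{l}$ determines $l$. It is never equal to $\iota$, since $l$
contains a point.

Rule (R) does not by itself construct anything, because existence
statements need not be stable. The next lemma supplies the constructions.

\begin{lem}\label{select}
Let $\Phi$ be a stable property of e-points. Suppose that there cannot
fail to be exactly one regular e-point with this property. Then exactly
one e-point has the property, namely
\[
x=\bigcap\,\{\rho:\rho\text{ is regular and }\Phi(\rho)\},
\]
the intersection being formed in $\mathscr{L}$. The same holds for
e-lines, with the intersection formed in $\mathscr{P}^{*}$.
\end{lem}

\begin{proof}
The set $x$ is stable, as an intersection of stable sets. If $\rho$ is
the one regular e-point with property $\Phi$, then $x=\rho$. Thus $x$
cannot fail to be regular, and is an e-point. It remains to prove
$\Phi(x)$, and that $y=x$ for any given e-point $y$ with $\Phi(y)$. Both
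statements are stable, so we may assume that this unique $\rho$ exists
and that $y$ is regular. Then $x=\rho$ and $y=\rho$, which proves both.
The argument for e-lines is identical.
\end{proof}

The remaining relations are defined as in [M14].

\begin{defn}\label{def-neq}
Let $l$ be a line, $\alpha,\beta$ e-points, and $\lambda,\mu$ e-lines.

\noindent$\bullet$ $l\notin\alpha$ means that $l\neq m$ for every
$m\in\alpha$.

\noindent$\bullet$ $\alpha\neq\beta$ means that $l\notin\beta$ for some
$l\in\alpha$, or $l\notin\alpha$ for some $l\in\beta$.

\noindent$\bullet$ $\lambda\neq\mu$ means that $\neg(\lambda=\mu)$, and
that $l\neq m$ whenever $\lambda=\lambda_{l}$ and $\mu=\lambda_{m}$.

\noindent$\bullet$ $\alpha\notin\lambda$ means that $\alpha\neq\rho$ for
every regular $\rho\in\lambda$.
\end{defn}

\begin{lem}\label{regular} Let $Q,R$ be points, and $l,m$ lines.

(a) $l\notin Q^{*}$ if and only if $Q\notin l$. If $l$ intersects $m$,
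then $l\notin m^{*}$, and so $l^{*}\neq m^{*}$.

(b) $Q^{*}\neq R^{*}$ if and only if $Q\neq R$. Also, $Q^{*}\neq m^{*}$.

(c) $\lambda_{l}\neq\lambda_{m}$ if and only if $l\neq m$. Also,
$\lambda_{l}\neq\iota$.
\end{lem}

\begin{proof}
(a) If $Q\notin l$, then every line through $Q$ is distinct from $l$. If
$l\notin Q^{*}$, then $l$ is distinct from its parallel through $Q$, so
$Q\notin l$ by Lemma \ref{affine}(d). The second assertion follows from
L2.

(b) By (a), $Q^{*}\neq R^{*}$ says that one of the two points lies
outside some line through the other. By Lemma \ref{affine}(b), this is
equivalent to $Q\neq R$. A line through $Q$ that intersects $m$ shows
that $Q^{*}\neq m^{*}$.

(c) This holds because $\lambda_{l}$ determines $l$ and is never $\iota$.
\end{proof}

\section{Projective extension}\label{sec-ext}

We now prove the five assertions of the extension theorem.

\begin{thm}\label{tight} The following equivalences hold.

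(a) $\neg(l\notin\alpha)$ if and only if $l\in\alpha$.

(b) $\neg(\alpha\neq\beta)$ if and only if $\alpha=\beta$.

(c) $\neg(\lambda\neq\mu)$ if and only if $\lambda=\mu$.

(d) $\neg(\alpha\notin\lambda)$ if and only if $\alpha\in\lambda$.
\end{thm}

\begin{proof}
These statements are stable, so we take $\alpha,\beta,\lambda,\mu$ to be
regular. The implications from right to left hold because nothing is
distinct from itself. For the others we use Lemmas \ref{regular} and
\ref{affine}(c).

(a) If $\alpha=Q^{*}$, then $\neg(Q\notin l)$, so $Q\in l$. If
$\alpha=m^{*}$, then $l$ does not intersect $m$, so $l\parallel m$.

(b) By (a), each line of either e-point belongs to the other.

(c) Either both e-lines are $\iota$, or they are $\lambda_{l}$ and
$\lambda_{m}$ with $\neg(l\neq m)$. In the latter case $l=m$.

(d) If $\lambda=\lambda_{l}$, then $l\notin\alpha$ would give
$\alpha\notin\lambda$, so $l\in\alpha$ by (a). Now let $\lambda=\iota$.
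Its regular e-points are the $m^{*}$, so $Q^{*}\notin\iota$ for every
$Q$. Hence $\alpha$ has the form $m^{*}$, and lies on $\iota$.
\end{proof}

\begin{thm}\label{three}
An e-line cannot fail to contain three mutually distinct e-points.
\end{thm}

\begin{proof}
This is a negation, so we take the e-line to be regular, and apply Lemmas
\ref{affine}(e) and \ref{regular}. On $\lambda_{l}$ take
$Q^{*},R^{*},l^{*}$, where $Q$ and $R$ are distinct points of $l$. On
$\iota$ take $l^{*},m^{*},n^{*}$, where $l,m,n$ intersect one another.
\end{proof}

\begin{thm}\label{join}
If $\neg(\alpha=\beta)$, and in particular if $\alpha\neq\beta$, then
exactly one e-line contains the e-points $\alpha$ and $\beta$.
\end{thm}

\begin{proof}
Containing $\alpha$ and $\beta$ is a stable property of e-lines. By Lemma
\ref{select}, it suffices to show that there cannot fail to be exactly
one regular e-line with this property. That is a negation, so we take
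$\alpha$ and $\beta$ to be regular, and consult \eqref{table}.

For $Q^{*}$ and $R^{*}$, tightness gives $\neg\neg(Q\neq R)$, so we may
assume $Q\neq R$. By G1, the one regular e-line through both is
$\lambda_{\overline{QR}}$. For $Q^{*}$ and $l^{*}$, by G2 it is
$\lambda_{n}$, where $n$ is the parallel to $l$ through $Q$. For $l^{*}$
and $m^{*}$ it is $\iota$, since $l^{*},m^{*}\in\lambda_{n}$ would give
$l^{*}=n^{*}=m^{*}$.
\end{proof}

\begin{thm}\label{meet}
Arbitrary e-lines $\lambda$ and $\mu$ have an e-point in common. If
$\neg(\lambda=\mu)$, and in particular if $\lambda\neq\mu$, they have
only one.
\end{thm}

\begin{proof}
First let $\neg(\lambda=\mu)$, and let $\alpha,\beta$ be common e-points.
By Theorem \ref{join}, $\neg(\alpha=\beta)$ is contradictory. Hence
$\alpha=\beta$, by stability.

Now let $\lambda$ and $\mu$ be arbitrary. Let $\Phi(\gamma)$ be the
conjunction of three stable conditions:
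\[
\gamma\in\lambda\cap\mu,\qquad
\lambda=\mu\ \Rightarrow\ \gamma\in\iota,\qquad
\lambda=\mu=\iota\ \Rightarrow\ \gamma=l_{0}^{*}.
\]
By Lemma \ref{select}, it suffices to show that $\Phi$ cannot fail to
have exactly one regular solution. That is a negation, so we may take
$\lambda$ and $\mu$ to be regular, and distinguish cases.

If $\lambda=\mu=\iota$, the one regular solution is $l_{0}^{*}$. If
$\lambda=\mu=\lambda_{l}$, it is $l^{*}$, by \eqref{table}. If
$\neg(\lambda=\mu)$, only the first condition remains, and we have seen
that it has at most one solution. There is a regular one. Indeed,
$\lambda_{l}$ and $\iota$ share $l^{*}$, while $\lambda_{l}$ and
$\lambda_{m}$ share $Q^{*}$ if $l$ and $m$ intersect at $Q$, and share
$l^{*}$ if they do not intersect.
\end{proof}

\noindent\emph{Note for Theorem \ref{meet}.} The common e-point is the
set displayed in Lemma \ref{select}, and is defined without deciding any
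case. The cases serve only to verify stable statements about that set. We
cannot assert that it is regular. For the lines $y=0$ and $y=1-cx$ of
$\mathbb{R}^{2}$, regularity would yield ``$c=0$ or $c\neq0$'', the
limited principle of omniscience; this example is from [M14, Lemma 2.8].

\begin{thm}\label{embed}
The maps $Q\mapsto Q^{*}$ and $l\mapsto\lambda_{l}$ preserve and reflect
equality, inequality, incidence, and the outside relation. Thus they
carry $\mathscr{G}$ isomorphically onto a subplane of $\mathscr{G}^{*}$.
\end{thm}

\begin{proof}
Incidence is covered by \eqref{table}, and inequality by Lemma
\ref{regular}. Equality is the negation of inequality in both planes. If
$Q\notin l$, then $l\notin Q^{*}$, so $Q^{*}$ is distinct from every
e-point of $\lambda_{l}$, and $Q^{*}\notin\lambda_{l}$. If
$Q^{*}\notin\lambda_{l}$, then for each $R\in l$ we have
$Q^{*}\neq R^{*}$, and so $Q\neq R$. Thus $Q\notin l$.
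\end{proof}

This completes the proof of the extension theorem.

\section{Pencils and virtual lines}\label{sec-comp}

To see that the theorems above apply to the very plane of [M14], we
recall its definition.

\begin{defn}\label{def-M} ~

\noindent$\bullet$ A \emph{pencil} is a set $a$ of lines such that (P1)
it is contradictory that all its lines are equal, and (P2) any regular
e-point containing two distinct lines of $a$ contains $a$. Pencils are
\emph{equivalent}, $a\approx b$, if they are contained in the same
regular e-points. The union of the class of $a$ is denoted $a'$.

\noindent$\bullet$ The points of Mandelkern's plane are the classes of
pencils. The classes of $a$ and $b$ are distinct if $a'\neq b'$, by the
formula of Definition \ref{def-neq}. The classes of the sets $Q^{*}$ and
$l^{*}$ are the regular points.

\noindent$\bullet$ A \emph{virtual line} is a set $p$ of points that is a
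line provided it contains a point. Virtual lines $p,q$ are
\emph{distinct} if $\neg(p=q)$ and, in case both are lines, they are
distinct as lines. They are \emph{equivalent}, $p\approx q$, if they are
not distinct. A virtual line is \emph{prime} if it is the union of all
those equivalent to it.

\noindent$\bullet$ The lines of Mandelkern's plane are indexed by the
prime virtual lines $p$, with their equality and inequality. The class of
$a$ lies on the line indexed by $p$ under two conditions: if $p$ contains
a point, then $p\in a'$; and if $p=\varnothing$, then the lines of $a$
are mutually parallel. A point lies outside a line if it is distinct from
every regular point on it.
\end{defn}

\begin{thm}
Mandelkern's plane is isomorphic to $\mathscr{G}^{*}$. The isomorphism
preserves and reflects all four relations, and respects the embeddings of
$\mathscr{G}$.
\end{thm}

\begin{proof}
(i) \emph{Points.} By Theorem \ref{meet}, e-points that share two
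distinct lines are equal. So every e-point satisfies (P2). Condition (P1)
is a negation, and need be checked only for regular e-points. The set
$Q^{*}$ contains intersecting lines. If all lines of $l^{*}$ were equal,
then by G2 the line $l$ would contain every point, contrary to G1 and G3.
Thus every e-point is a pencil.

By (P1) and Lemma \ref{affine}(c), a pencil $a$ cannot fail to contain
two distinct lines. Whether these intersect or are parallel, they lie in
exactly one regular e-point, and this contains $a$ by (P2). Lemma
\ref{select} therefore gives a unique e-point $\hat{a}\supset a$.

For regular $\rho$, we have $a\subset\rho$ if and only if $\hat{a}=\rho$.
Hence $\hat{a}=\hat{b}$ implies $a\approx b$. The converse also holds,
since in proving it we may take $\hat{a}$ to be regular. Thus $\hat{a}$
belongs to the class of $a$ and contains every member of the class, so
$a'=\hat{a}$. It follows that $a\mapsto a'$ induces a bijection from the
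classes onto $\mathscr{P}^{*}$, under which regularity and inequality
correspond.

The lines of $a$ are mutually parallel if and only if $a'\in\iota$. One
direction is clear. In the other we may assume, by (R), that $a$ contains
a line $l$. Then $a\subset l^{*}$, so $a'=l^{*}\in\iota$.

(ii) \emph{Lines.} For any virtual line $p$, define the stable set
\[
\Lambda(p)=\{\alpha\in\mathscr{P}^{*}:
p\in\alpha\text{ if }p\text{ contains a point, and }
\alpha\in\iota\text{ if }p=\varnothing\}.
\]
Then $\Lambda(l)=\lambda_{l}$ and $\Lambda(\varnothing)=\iota$. Since $p$
cannot fail to be a line or empty, $\Lambda(p)$ is an e-line. For the
same reason, the stable statement ``$p\approx q$ if and only if
$\Lambda(p)=\Lambda(q)$'' need be checked only when each of $p,q$ is a
line or empty. There both sides say that $p=q$.

Given an e-line $\lambda$, put $r=\bigcup\{l:\lambda_{l}=\lambda\}$. This
is a virtual line, because $\lambda_{l}$ determines $l$. The equation
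$\Lambda(r)=\lambda$ is stable and holds for regular $\lambda$, so it
always holds. Any virtual line $q$ with $\Lambda(q)=\lambda$ is contained
in $r$: if $q$ contains a point, it is one of the lines in the union.
Thus $r$ is the one prime virtual line that $\Lambda$ sends to $\lambda$.

Hence $\Lambda$ is a bijection from the prime virtual lines onto
$\mathscr{L}^{*}$, under which $l$ corresponds to $\lambda_{l}$. The two
definitions of distinct lines therefore agree. Incidence agrees by (i)
and the definition of $\Lambda$. The outside relations then agree, being
given by the same formula. Finally, [M14] embeds $\mathscr{G}$ by sending
$Q$ to the class of $Q^{*}$, and $l$ to the line indexed by $l$. These
correspond to $Q^{*}$ and $\lambda_{l}$.
\end{proof}

\noindent\emph{Note on cotransitivity.} The extension theorem does not
assert that the inequalities of $\mathscr{G}^{*}$ are cotransitive. The
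Brouwerian counterexamples of [M14, Section 5] show that such an
assertion would be constructively invalid.

\section*{References}

\noindent [B67] E. Bishop, \emph{Foundations of Constructive Analysis.}
McGraw-Hill, New York, 1967.

\noindent [D63] D. van Dalen, Extension problems in intuitionistic plane
projective geometry I, II, Indag. Math. 25 (1963), 349--383.

\noindent [H59] A. Heyting, Axioms for intuitionistic plane affine
geometry, in L. Henkin, P. Suppes, A. Tarski (eds), \emph{The Axiomatic
Method.} North-Holland, Amsterdam, 1959, 160--173.

\noindent [MM92] S. Mac Lane and I. Moerdijk, \emph{Sheaves in Geometry
and Logic.} Springer-Verlag, New York, 1992.

\noindent [M07] M. Mandelkern, Constructive coordinatization of
Desarguesian planes, Beitr\"age Algebra Geom. 48 (2007), 547--589.

\noindent [M13] ------, The common point problem in constructive
projective geometry, Indag. Math. (N.S.) 24 (2013), 111--114.

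\noindent [M14] ------, Constructive projective extension of an incidence
plane, Trans. Amer. Math. Soc. 366 (2014), 691--706. Numbering follows
the arXiv version of February 2024.

\noindent [O10] R. O'Connor, Classical mathematics for a constructive
world, arXiv:1008.1213 (2010).

\noindent [S24] A. W. Swan, Oracle modalities, arXiv:2406.05818 (2024).

\bigskip

\end{document}
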